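\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\PF}{\Pi_{1/2}}
\newcommand{\cM}{{\cal M}}

\begin{document}

\begin{center}
{\Large\bf The Allowed Masses and Couplings in Supersymmetric\\[.3cm]
Stueckelberg $U(1)^N$ Extensions of the MSSM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{center}
{\bf Abstract}
\end{center}
The Stueckelberg extension of the MSSM is analyzed for any number of abelian
multiplets, with arbitrary mass mixing, kinetic mixing and gaugino masses, and
any non-negative soft masses$^2$ for the new scalars. The masses and coupling
strengths of the new scalars, vector bosons and fermions are encoded in three
form factors, which obey $\Pi_0\le\Pi_1\le\Pi_{1/2}$ at every spacelike momentum.
We prove that this ordering, together with explicit sum rules, is also sufficient.
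Every spectrum that obeys it strictly is realized by a model, and the others
that obey it are limits of such spectra. A linear matrix inequality extends the
classification to the phases of the fermion couplings. No expansion in the mixing
is made. As an application we find the optimal lower bound that the Z$'$ bosons
impose on the coupling of light Stueckelberg fermions to the MSSM.

\clearpage

The Stueckelberg mechanism \cite{stueck} allows an abelian gauge boson to be
massive in a renormalizable theory with no Higgs field. K\"ors and Nath used it
to extend the Standard Model \cite{kn1} and then the MSSM \cite{kn2}. Their
supersymmetric model, the StMSSM, has one new vector multiplet and one new chiral
multiplet. It predicts a narrow Z$'$, a third CP-even scalar and two more
neutralinos, one of which can be the LSP. A soft mass for the scalar and the
extension to many $U(1)$ factors were considered in \cite{kn3}, and kinetic mixing
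and the relic density in \cite{fkn}. Related work deals with large numbers of
hidden gauginos \cite{photini} and with Stueckelberg contributions to the Higgs
mass \cite{fps}. These analyses start from a Lagrangian and compute its spectrum.
In this Letter we solve the inverse problem. Given the masses and couplings of any
number of Z$'$ bosons, we determine which masses and couplings the new scalars and
fermions can have. To our knowledge no necessary and sufficient conditions of this
kind were known. We organize the answer by form factors like those of general
gauge mediation \cite{ggm}. The main mathematical tool is a theorem of Ameur
\cite{ameur} from interpolation theory, whose finite-dimensional case is stated
and proved below.

We add to the MSSM $N'$ abelian vector multiplets $C$ and $N\le N'$ chiral
multiplets $S$, with
\be
{\cal L}_{\rm St}=\int d^2\theta\, d^2\bar\theta\ \sum_{k=1}^N
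\left[(MC)_k+b_kB+S_k+\bar S_k\right]^2\ . \label{LSt}
\ee
Here $B$ is the hypercharge multiplet, $b\neq0$ is a real vector, and $M$ is a real
$N\times N'$ matrix of rank $N$, so that the photon stays massless. We write
$K=MM^T$, with eigenvalues $\mu_k^2>0$. The model of \cite{kn2} has $N=N'=1$,
$M=M_1$ and $b=M_2$. As in that model, the MSSM fields are neutral under the new
gauge factors, and we set the Fayet-Iliopoulos terms to zero. We do not include
hidden matter. In Wess-Zumino gauge, after eliminating the auxiliary fields of $S$,
\begin{align}
{\cal L}_{\rm St}={}&-\tfrac12(MC_\mu+bB_\mu+\partial_\mu a)^2
-\tfrac12(\partial_\mu\rho)^2-i\chi^T\sigma^\mu\partial_\mu\bar\chi\nonumber\\
&+\rho^T(MD_C+bD_B)-\left[\chi^T(M\lambda_C+b\lambda_B)+{\rm h.c.}\right]\ ,
\end{align}
where a sign has been absorbed in $\chi$. The new soft terms are
\be
{\cal L}_{\rm soft}=-\tfrac12\rho^T\tilde m_\rho^2\,\rho
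-\left[\tfrac12\lambda_C^T\tilde m_X\lambda_C
+\lambda_B\,\zeta^T\lambda_C+{\rm h.c.}\right]\ . \label{soft}
\ee
The matrix $\tilde m_\rho^2$ is real and positive semidefinite, $\tilde m_X$ is
complex symmetric, and $\zeta$ is a complex vector. As in \cite{kn2,kn3} we take
no soft mass for $\chi$. Kinetic mixing needs no separate treatment. It is removed
by a linear change of the $C$, a shift of the $C$ by multiples of $B$, and a
rescaling of $B$. These only redefine $M$, $b$, $g_Y$ and the gaugino masses.
By a {\it model} we mean any theory of this form with canonical kinetic terms.
The models with $\zeta=0$, which include that of \cite{kn2}, reach the MSSM
only through the Stueckelberg coupling $b$.
\\

The action is quadratic in the new fields, so they can be integrated out exactly.
At Euclidean momentum $Q$ this multiplies the kinetic term of $B_\mu$ by $1+\Pi_1$
and the term $\frac12D_B^2$ by $1+\Pi_0$, where
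\be
\Pi_1(Q^2)=b^T(Q^2+K)^{-1}b\ ,\qquad
\Pi_0(Q^2)=b^T(Q^2+K+\tilde m_\rho^2)^{-1}b\ . \label{Pi10}
\ee
For $\Pi_1$, the axions remove the longitudinal parts, and one eliminates $C_\mu$
using $1-M(Q^2+M^TM)^{-1}M^T=Q^2(Q^2+K)^{-1}$. For $\Pi_0$, one sets
$D_C=-M^T\rho$ and then eliminates $\rho$. The new fermions $(\chi,\lambda_C)$ have
a mass matrix $\cM$ and mix with the bino through a vector $z$,
\be
\cM=\left[\begin{array}{cc}0&M\\ M^T&\tilde m_X\end{array}\right]\ ,\qquad
z=\left[\begin{array}{c}b\\ \zeta\end{array}\right]\ . \label{cM}
\ee
Choose a unitary $U$ with $U^T\cM U=X={\rm diag}(m_i)$, $m_i\ge0$, and put
$y=U^Tz$. Then $y_i$ is the mixing mass between the bino and the $i$-th new
fermion. The bino kinetic term is multiplied by $1+\PF$ and its mass $\tilde m_1$
is replaced by $\tilde m_1-\Sigma$, with
\be
\PF(Q^2)=\sum_i\frac{|y_i|^2}{Q^2+m_i^2}=z^\dagger(Q^2+\cM\cM^\dagger)^{-1}z\ ,
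\qquad \Sigma(Q^2)=\sum_i\frac{m_iy_i^2}{Q^2+m_i^2}\ . \label{PiF}
\ee
To all orders in perturbation theory, MSSM Green functions depend on the new
sector only through these four functions. Moreover the new fields enter no
interaction vertex, so no one-particle irreducible loop graph has one of them as
an external leg. Hence no mass for $\chi$ is generated, and the functions
$\Pi_a/g_Y^2$ and $\Sigma/g_Y^2$ do not run.

Each of the three form factors $\Pi_a$ is a finite sum of poles with positive
residues,
\be
\Pi_a(Q^2)=\sum_i\frac{w_i}{Q^2+s_i}
=\frac{c_a}{Q^2}-\frac{d_a}{Q^4}+\frac{e_a}{Q^6}-\dots\ . \label{poles}
\ee
It lists the masses$^2$ $s_i$ and the coupling strengths $w_i$ of the states of
spin $a$, before they mix with the MSSM fields. The coefficients $c_a$, $d_a$,
$e_a$ are the moments $\sum w_i$, $\sum w_is_i$, $\sum w_is_i^2$. Our main result
is the following.

\medskip
{\it Every model obeys
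\be
\Pi_0(Q^2)\le\Pi_1(Q^2)\le\PF(Q^2)\quad\mbox{for all }Q^2>0\ ,
\qquad c_0=c_1\ . \label{order}
\ee
If $\zeta=0$ it also obeys
\be
c_{1/2}=c_1\ ,\qquad d_{1/2}=d_1\ . \label{sum}
\ee
Conversely, let three functions of the form (\ref{poles}) be given, with $s_i>0$
for $a=0,1$ and $s_i\ge0$ for $a=\frac12$. Suppose that (\ref{order}) holds with
strict inequalities for $0\le Q^2<\infty$, that $d_0>d_1$, and that either

\smallskip
(a) $c_{1/2}>c_1$, or

(b) the sum rules (\ref{sum}) hold and $e_{1/2}>e_1$.

\smallskip\noindent
Then they are exactly the form factors of a model, which in case (b) has $\zeta=0$.}
\medskip

The extra conditions on the moments only say that the ordering stays strict as
$Q^2\to\infty$, as far as the sum rules permit. They exclude nothing but a boundary.
If a triple obeys (\ref{order}), then $\Pi_0(Q^2+\epsilon)$, $\Pi_1$ and
$(1+\epsilon)\PF$ fall under case (a). If it also obeys (\ref{sum}), one reaches
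case (b) by using instead $(1-\epsilon)\PF+\epsilon\Pi_*$ for the fermions, where
\be
\Pi_*(Q^2)=\tfrac12\Pi_1^{(1/2)}(Q^2)+\tfrac12\Pi_1^{(3/2)}(Q^2) \label{star}
\ee
and $\Pi_1^{(t)}$ is $\Pi_1$ with every $s_i$ replaced by $ts_i$. By convexity
$\Pi_*>\Pi_1$, and it has the same $c$ and $d$ and a larger $e$. Thus (\ref{order})
describes the closure of the set of all models, and (\ref{order}) with (\ref{sum})
describes the closure of those with $\zeta=0$. The relations among the moments
are sum rules of Weinberg type \cite{weinberg}. The necessity of these conditions
is elementary, and most of the work lies in the converse.
\\

We begin with the vector bosons. Any given $\Pi_1$ is realized by taking one
multiplet for each pole, with $K={\rm diag}(s_k)$ and $b_k=\sqrt{w_k}$. We keep this
$K$ and $b$ in what follows, and only add multiplets that do not contribute to
$\Pi_1$. After electroweak symmetry breaking, the determinant of the inverse
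propagator of $(B_\mu,A^3_\mu)$ has a zero for the photon. The tree-level masses$^2$
of the Z and Z$'$ bosons solve
\be
s=M_{\rm W}^2+\frac{M_Y^2}{1+\Pi_1(-s)}\ ,\qquad M_Y=\tfrac12g_Yv\ . \label{vec}
\ee
For $N=1$ this is the quadratic equation that follows from the mass matrix of
\cite{kn2}. For small mixing the Z$'$ masses are close to the $\mu_k$, and
$b_k/\mu_k$ generalizes the parameter $\delta=M_2/M_1$ of that paper.

To compare $\Pi_1$ with the other form factors we use the theorem of \cite{ameur}
in the following form. {\it Let $K>0$ and $T\ge0$ be real symmetric matrices, of any
sizes, and let $b$ and $x$ be real vectors. If
\be
x^T(Q^2+T)^{-1}x\ \ge\ b^T(Q^2+K)^{-1}b\qquad\mbox{for all }Q^2>0\ , \label{hyp}
\ee
then there is a real matrix $G$ with}
\be
G^TG\le1\ ,\qquad G^TTG\le K\ ,\qquad G^Tx=b\ . \label{lemma}
\ee
Here is a short proof. The matrices that obey the two inequalities form a compact
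convex set ${\cal G}$, and $G=0$ obeys both strictly. Lagrange duality therefore
holds without a gap \cite{bv}. For every vector $u$,
\be
\max_{G\in{\cal G}}x^TGu=\inf_{P,R}\ \sup_G
\left\{x^TGu+{\rm tr}\,P(1-G^TG)+{\rm tr}\,R(K-G^TTG)\right\}\ ,
\ee
where $P,R\ge0$ and the supremum is unconstrained. We may take $P,R>0$, since adding
$\epsilon$ to both raises the bracket by at most $\epsilon\,{\rm tr}(1+K)$. Two
positive matrices can be diagonalized together by a congruence. So there is a basis
$p_j$ with $P=\sum_jp_jp_j^T$ and $R=\sum_jr_jp_jp_j^T$, where $r_j>0$. Write
$u=\sum_ju_jp_j$. The vectors $Gp_j$ vary independently, and the supremum equals
\be
\sum_j\left[p_j^T(1+r_jK)p_j+\tfrac14u_j^2\,x^T(1+r_jT)^{-1}x\right]\ .
\ee
By (\ref{hyp}) at $Q^2=1/r_j$, replacing $(x,T)$ by $(b,K)$ does not increase this
expression. Completing the square then shows that the $j$-th term is at least
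$u_j\,b^Tp_j$. Hence $\max_{\cal G}x^TGu\ge b^Tu$ for every $u$. No hyperplane
separates $b$ from the compact convex set $\{G^Tx\}$, which proves (\ref{lemma}).

We also need a strict version. If (\ref{hyp}) is strict for $0\le Q^2<\infty$ and
$|x|>|b|$, it still holds with $(1+\epsilon)b$ in place of $b$ for some
$\epsilon>0$. Dividing the resulting $G$ by $1+\epsilon$ gives a solution of
(\ref{lemma}) with operator norm $\|G\|<1$.
\\

The scalars come next. The hypercharge and iso-spin D-terms couple to the same
combination of CP-even Higgs fields. The tree-level CP-even masses$^2$ therefore
solve the MSSM equation with a momentum dependent Z mass,
\be
s(s-m_A^2)=\left[M_{\rm W}^2+\frac{M_Y^2}{1+\Pi_0(-s)}\right]
\left(s-m_A^2\cos^22\beta\right)\ . \label{scal}
\ee
Since $\tilde m^2_\rho\ge0$, Eq.~(\ref{Pi10}) gives $\Pi_0\le\Pi_1$ and
$c_0=c_1=|b|^2$. For $N=1$ this is the observation of \cite{kn3} that the scalar is
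heavier than the Z$'$. At $Q^2=0$ it expresses the familiar rise of the Higgs
quartic coupling through non-decoupling D-terms \cite{dterm,fps}.

For the converse, write the given function as $\Pi_0=x_0^T(Q^2+T_0)^{-1}x_0$, with
$T_0>0$ diagonal of size $n_0$. For small $\epsilon$ the function
\[
(1+Q^2)^2\left[\Pi_1(Q^2)-\Pi_0(Q^2-2\epsilon)\right]
\]
is jointly continuous in $\epsilon$ and $Q^2\in[0,\infty]$. Its value at infinity is
$d_0-d_1-2\epsilon c_1$. It is positive for $\epsilon=0$, and hence for some
$\epsilon>0$ with $T_0>2\epsilon$. Apply (\ref{lemma}) with $(K,b)$ as the larger
pair and $(T_0-2\epsilon,x_0)$ as the smaller one. This gives
\be
G^TG\le1\ ,\qquad G^TKG\le T_0-2\epsilon\ ,\qquad G^Tb=x_0\ .
\ee
The sum rule $|x_0|=|b|$ makes the chain
$|x_0|^2=b^TGx_0\le|b|\,|Gx_0|\le|x_0|^2$ an equality, so $Gx_0=b$.

Now add $n_0$ massive multiplets of mass$^2$ $\epsilon$ that do not mix with
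hypercharge. This replaces $K$ by $\hat K=K\oplus\epsilon1$ and $b$ by
$\hat b=(b,0)$. The matrix
\be
V=\left[\begin{array}{c}G\\(1-G^TG)^{1/2}\end{array}\right]
\ee
obeys $V^TV=1$, $Vx_0=\hat b$ and $V^T\hat KV\le T_0-\epsilon$. Choose
\be
\tilde m^2_\rho=VT_0V^T+\Lambda^2(1-VV^T)-\hat K\ .
\ee
Its diagonal block on the range of $V$ is at least $\epsilon$. Only the other
diagonal block depends on $\Lambda$, and it grows like $\Lambda^2$. The Schur
complement then shows that $\tilde m_\rho^2>0$ for large $\Lambda$. By construction
$\hat b^T(Q^2+\hat K+\tilde m_\rho^2)^{-1}\hat b=\Pi_0$. We give the gauginos of the
added multiplets no soft terms, so that these multiplets affect neither $\Pi_1$
nor $\PF$.
\\

It remains to treat the fermions. One has
\be
\PF=\max_\psi\left[2\,{\rm Re}\,\psi^\dagger z
-\psi^\dagger(Q^2+\cM\cM^\dagger)\psi\right]\ .
\ee
The $\chi\chi$ block of $\cM\cM^\dagger$ is $K$, whatever the gaugino masses are.
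Restricting $\psi$ to the $\chi$ components thus gives $\PF\ge\Pi_1$. For $\zeta=0$
one also has $z^\dagger z=|b|^2$ and $z^\dagger\cM\cM^\dagger z=b^TKb$, which is
(\ref{sum}).

We prove the converse through a criterion that also covers the phases of the $y_i$,
and hence $\Sigma$. {\it If a list of $n$ masses and couplings $(X,y)$ comes from a
model with the given $\Pi_1$, there is a complex $n\times N$ matrix $F$ with
\be
F^Ty=b\ ,\qquad FF^\dagger+X\bar FK^{-1}F^TX\le1\ . \label{lmi}
\ee
Conversely, a solution of (\ref{lmi}) yields a model whose fermions are those on the
list, together with states that have $y_i=0$, in either of two cases:

\smallskip
(a$'$) $\|F\|<1$;

(b$'$) the kernel of $1-FF^\dagger$ is spanned by $\bar y$, and $d_{1/2}=d_1$.

\smallskip\noindent
In case (b$'$) the model has $\zeta=0$.}
The inequality in (\ref{lmi}) says that the matrix $[F,\ X\bar FK^{-1/2}]$ has norm
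at most one. It is therefore a linear matrix inequality in the real and imaginary
parts of $F$.

To see that (\ref{lmi}) is necessary, split the rows of $U$ into $U_\chi$ and
$U_\lambda$ and put $F=U_\chi^\dagger$. The upper components of $z=\bar Uy$ and of
$\cM U=\bar UX$ read $F^Ty=b$ and $MU_\lambda=F^TX$. Since $M^TK^{-1}M$ is an
orthogonal projector,
\be
1-FF^\dagger=U_\lambda^\dagger U_\lambda\ \ge\
U_\lambda^\dagger M^TK^{-1}MU_\lambda=X\bar FK^{-1}F^TX\ .
\ee
Deleting the rows of $F$ with $y_i=0$ preserves (\ref{lmi}). So does restricting $F$
to the smallest $K$-invariant subspace that contains $b$. This reduces $(K,b)$ to
one multiplet for each pole of $\Pi_1$.

For sufficiency, add $n$ massless $U(1)$ multiplets, so that $M=[K^{1/2},\,0]$. They
change neither $\Pi_1$ nor $\Pi_0$. Define
\be
U_\chi=F^\dagger\ ,\qquad
U_\lambda=\left[\begin{array}{c}K^{-1/2}F^TX\\
\left(1-FF^\dagger-X\bar FK^{-1}F^TX\right)^{1/2}\end{array}\right]\ ,
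\ee
and let $U_0$ be the matrix with these two blocks of rows. Then
$U_\lambda^\dagger U_\lambda=1-FF^\dagger$, so the columns of $U_0$ are orthonormal.
Also $MU_\lambda=\bar U_\chi X$. The equation $\cM U_0=\bar U_0X$ will therefore hold
if we find a symmetric $\tilde m_X$ with
\be
\tilde m_XU_\lambda=\Omega\ ,\qquad \Omega\equiv\bar U_\lambda X-M^TU_\chi\ .
\label{target}
\ee
Two facts make this possible. First, the matrix
\be
U_\lambda^T\Omega=X-\bar FF^TX-XFF^\dagger
\ee
is symmetric. Second, $\Omega$ vanishes on the kernel of $U_\lambda$. In case (a$'$)
that kernel is trivial. In case (b$'$) it is spanned by $\bar y$, and we have
$U_\chi\bar y=b$ and $Fb=\bar y$. Using $M\bar U_\lambda=F^\dagger X$ and
$\|U_\lambda\|\le1$,
\be
|\Omega\bar y|^2=|\bar U_\lambda X\bar y|^2
-2\,{\rm Re}\,(Fb)^\dagger X^2\bar y+b^TKb
\ \le\ d_{1/2}-2d_{1/2}+d_1=0\ .
\ee
Let $L$ be the pseudo-inverse of $U_\lambda$. The second fact says that
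$\Omega LU_\lambda=\Omega$. Together with the first, it shows that
\be
\tilde m_X=\Omega L+L^T\Omega^T-L^T(U_\lambda^T\Omega)L
\ee
is symmetric and solves (\ref{target}). Finally put $\zeta=\bar U_\lambda y$, which
vanishes in case (b$'$). Then $z=\bar U_0y$. The columns of $U_0$ are mass
eigenstates with the prescribed masses and couplings, and the states orthogonal to
them mix neither with these nor with the bino. This proves the criterion.

We now deduce (\ref{lmi}) from the ordering. Write the given function as
$\PF=x^T(Q^2+T)^{-1}x$, with $T\ge0$ diagonal and $x$ real. In case (a) the strict
version of (\ref{lemma}) supplies a $G$ with $\|G\|<1$.

In case (b) we first remove the two sum rules. Use orthonormal bases that start
with $b/|b|$ and $x/|x|$. By (\ref{sum}), $|x|=|b|$ and
\be
K=\left[\begin{array}{cc}h&b'^T\\ b'&K'\end{array}\right]\ ,\qquad
T=\left[\begin{array}{cc}h&x'^T\\ x'&T'\end{array}\right]\ ,
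\ee
with the same $h=d_1/c_1$. The Schur complement formula gives
\be
b'^T(Q^2+K')^{-1}b'=Q^2+h-\frac{c_1}{\Pi_1}\ ,\qquad
x'^T(Q^2+T')^{-1}x'=Q^2+h-\frac{c_1}{\PF}\ .
\ee
The primed pairs are thus strictly ordered, and
$|x'|^2-|b'|^2=(e_{1/2}-e_1)/c_1>0$. The strict version of (\ref{lemma}) gives a
solution $G'$ for them with $\|G'\|<1$. (For $N=1$ the block $G'$ is empty.) Then
$G=1\oplus G'$ obeys $G^Tx=b$ and
\[
K-G^TTG=0\oplus(K'-G'^TT'G')\ge0\ ,
\]
and the kernel of $1-GG^T$ is spanned by $x$.

In both cases we realize each pole of $\PF$ by a Dirac pair. With
$q=(1,i)^T/\sqrt2$, set
\be
X=1_2\otimes T^{1/2}\ ,\qquad y=q\otimes x\ ,\qquad F=\bar q\otimes G\ .
\ee
This list reproduces $\PF$, and $F^Ty=b$. The left side of the inequality in
(\ref{lmi}) becomes
\be
\bar q\bar q^\dagger\otimes GG^T+qq^\dagger\otimes T^{1/2}GK^{-1}G^TT^{1/2}\ .
\ee
The two projectors are orthogonal, because $q^Tq=0$. By (\ref{lemma}) each of the
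two matrices that they multiply is at most one. So (\ref{lmi}) holds, with (a$'$) in
case (a) and (b$'$) in case (b). The scalar and the fermionic constructions use
different added multiplets and different soft terms, and can be carried out
together. This completes the proof of the main result.

The conditions (a$'$) and (b$'$) again exclude only a boundary. Given any solution of
(\ref{lmi}), the pair $(1+\epsilon)y$, $F/(1+\epsilon)$ obeys (a$'$). If (\ref{sum})
holds, one may instead append the solution just built for $\Pi_*$, multiplying the
old $y$ and $F$ by $\sqrt{1-\epsilon}$ and the new ones by $\sqrt\epsilon$. This
averages the Gram matrices of $[F,\ X\bar FK^{-1/2}]$, and so preserves (\ref{lmi}).
It also preserves (\ref{sum}). The averaged $F^\dagger F$ has eigenvalue one only
along $b$, which gives (b$'$). Up to closure, all four functions $\Pi_0$, $\Pi_1$,
$\PF$ and $\Sigma$ are therefore classified.
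\\

The ordering also sharpens the comparison with the Higgs mechanism made in
\cite{kn2}. There the two mechanisms were told apart by counting fields, since the
closest anomaly-free Higgs model needs two multiplets $\phi_\pm$ of opposite
charges. That model admits a superpotential $m_\phi\phi_+\phi_-$. Take it at tree
level with $\zeta=0$. The partner of the Goldstone boson plays the role of $\chi$,
but its diagonal entry in $\cM\cM^\dagger$ is now $M_1^2+|m_\phi|^2$. Hence
\be
c_{1/2}=c_1\ ,\qquad d_{1/2}=d_1+|m_\phi|^2c_1\ ,
\ee
and $\PF<\Pi_1$ at large $Q^2$ for every $m_\phi\ne0$. No Stueckelberg sector of the
form (\ref{LSt}), (\ref{soft}) can imitate it, however many multiplets it contains.
\\

We close with the scenario of \cite{kn2} in which a new fermion is the LSP and the
lightest MSSM sparticle decays into it. With many multiplets, a light fermion can
exist and yet have no coupling to the MSSM. What matters is the total coupling of
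the states below a given mass,
\[
\sigma(m)=\sum_{m_i<m}|y_i|^2\ .
\]
For $\zeta=0$ the Z$'$ bosons fix its optimal lower bound,
\be
\sigma(m)\ \ge\ \sigma_{\rm min}(m)=\sup_{Q^2\ge0}\ \sum_kb_k^2
\left(1-\frac{\mu_k^2}{m^2}\right)\frac{Q^2}{Q^2+\mu_k^2}\ . \label{sigma}
\ee
To derive it, write $c=c_1$ and
$\Xi=c-Q^2\Pi_1=\sum_kb_k^2\mu_k^2/(Q^2+\mu_k^2)$. From $c_{1/2}=c$ one has
\be
\Pi_1\le\PF\le\frac{\sigma}{Q^2}+\frac{c-\sigma}{Q^2+m^2}\ .
\ee
This is the same as $\sigma\ge c-(1+Q^2/m^2)\,\Xi$, which is (\ref{sigma}).

Optimality follows from the converse theorem. The function $(1+Q^2/m^2)\,\Xi$ has a
positive lower bound, so $\sigma_{\rm min}<c$. Take any $\sigma$ between these two
values and put
\[
\Delta(Q^2)=\Xi-\frac{(c-\sigma)m^2}{Q^2+m^2}\ \ge\
\frac{\sigma-\sigma_{\rm min}}{c-\sigma_{\rm min}}\;\Xi\ .
\]
This rational function is positive for $Q^2\ge0$ and falls like $\gamma/Q^2$, with
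$\gamma=d_1-(c-\sigma)m^2>0$. Hence $\Delta\ge\gamma/(Q^2+s_0)$ for some $s_0>0$.
Consider
\be
\PF=\frac{\sigma}{Q^2}+\frac{c-\sigma-\eta}{Q^2+m^2}+\frac{\eta}{Q^2+s_1}\ ,
\qquad \eta=\frac{\gamma}{s_1-m^2}\ .
\ee
For large $s_1$ its residues are positive, it obeys (\ref{sum}), and
\be
Q^2(\PF-\Pi_1)=\Delta-\frac{\gamma\,Q^2}{(Q^2+m^2)(Q^2+s_1)}
\ \ge\ \frac{\gamma}{Q^2+s_0}-\frac{\gamma}{Q^2+s_1}\ .
\ee
The ordering is therefore strict and $e_{1/2}>e_1$. By case (b) there is a model with
$\zeta=0$, the given Z$'$ bosons, and $\sigma(m)=\sigma$.

The bound (\ref{sigma}) is positive precisely when
\be
m^2>\bar\mu^2\equiv\frac{\sum_kb_k^2}{\sum_kb_k^2/\mu_k^2}\ . \label{thr}
\ee
Indeed, the sum in (\ref{sigma}) equals $(Q^2/m^2)[(Q^2+m^2)\Pi_1-c]$. Jensen's
inequality in the variable $1/\mu_k^2$ gives $\Pi_1\le c/(Q^2+\bar\mu^2)$, with
equality at $Q^2=0$, and the claim follows. Thus every model with $\zeta=0$ has a
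fermion that mixes with the bino below any mass above $\bar\mu$. Below $\bar\mu$ the
total mixing can be made as small as one likes, even if some Z$'$ bosons are much
lighter.

As an example take $b_1=b_2$, $\mu_1=200$~GeV and $\mu_2=2$~TeV, for which
$\bar\mu\simeq281$~GeV. At $m=1$~TeV the sum rules (\ref{sum}) alone give only
$\sigma\ge c-d_1/m^2$, whose right side is negative. The ordering gives
\[
\sigma_{\rm min}=\frac{(\sqrt{3.84}-\sqrt{0.12})^2}{3.96}\;b_1^2\simeq0.66\,b_1^2\ .
\]

These couplings control decay rates. We work here to leading order in the $y_i$, away
from degeneracy with the bino, and neglect electroweak mixing. The bino component
$\theta_i$ of the $i$-th state then obeys $\tilde m_1\theta_i+y_i=m_i\bar\theta_i$, so
that $|\theta_i|\ge|y_i|/(|\tilde m_1|+m_i)$. A slepton of hypercharge $Y$ decays into
a massless lepton and one of the new fermions with a total width
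\be
\Gamma\ \ge\ \frac{g_Y^2Y^2\,m_{\tilde l}}{8\pi}
\left(1-\frac{m^2}{m_{\tilde l}^2}\right)^2
\frac{\sigma_{\rm min}(m)}{(|\tilde m_1|+m)^2}
\qquad\mbox{for every }m<m_{\tilde l}\ .
\ee
This holds for any number of multiplets and any $\tilde m_X$.
\\

In summary, the ordering (\ref{order}), the sum rules (\ref{sum}) and, for the phases,
the matrix inequality (\ref{lmi}) are all that the Stueckelberg mechanism imposes on
the masses and couplings of the new states. This is a statement about the class of
all models. Our constructions use extra multiplets that do not appear in $\Pi_1$, and
fixing $N$ and $N'$ in advance gives further restrictions. A soft mass for $\chi$, or
loops of charged hidden matter, lie outside the class and can violate the ordering.
Within the class, further model-independent predictions can be obtained in the same
way as (\ref{sigma}), by optimizing over ordered form factors.

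\end{document}
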